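\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\tnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

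\title[Time-periodic behaviour with three states]{An elementary construction of time-periodic behaviour in low-dimensional interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting particle systems, periodic behaviour, non-ergodicity, symmetry breaking, renewal equation}
\subjclass{Primary 82C22; Secondary 60K35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jahnel and K\"oppl that a non-degenerate interacting particle system on $\Z$ or $\Z^2$ can have both a time-periodic orbit and a unique translation-invariant stationary measure. Both properties are derived from one approximate renewal equation, without Gibbs measures or entropy. The example has three local states, works in every dimension, and its stationary measure is unique among all probability measures.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:introduction}

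An interacting particle system in the sense of \cite{Li} is a Markov process on $\Omega=\Omega_0^{\Z^d}$, with $\Omega_0$ finite, whose generator has the form
\begin{align}\label{eq:generator}
    \sL f(\eta)=\sum_{\Delta\Subset\Z^d}\sum_{\xi_\Delta\in\Omega_0^\Delta}c_\Delta(\eta,\xi_\Delta)\left[f(\xi_\Delta\eta_{\Delta^c})-f(\eta)\right].
\end{align}
Here $c_\Delta(\eta,\xi_\Delta)\geq0$ is the rate at which the spins of $\eta$ in the finite set $\Delta$ are overwritten by $\xi_\Delta$. As in \cite[Section 3.4.1]{JKo}, the rates are translation invariant and obey the summability conditions \textbf{(L1)} and \textbf{(L2)} recalled in Section \ref{sec:setting}. The system is \textit{non-degenerate} if the following holds.
\begin{enumerate}
    \item[\textbf{(ND)}] Any two configurations that differ at finitely many sites are joined by a finite sequence of transitions, each of positive rate.
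\end{enumerate}
An irreducible continuous-time chain with finitely many states always relaxes to equilibrium. This suggests a question about infinite systems.
\begin{enumerate}
    \item[\textbf{(Q)}] Can the law of a non-degenerate system oscillate forever, even if there is only one stationary measure?
\end{enumerate}

Several results exclude such oscillations. For finite-range systems on $\Z$, Mountford \cite{Mo} and Ram\'irez and Varadhan \cite{RV} proved that every long-time limit point is stationary. Periodic orbits are also impossible for reversible short-range systems in $d\leq2$, see \cite{JKrev}, and for finite-range systems with positive rates and a stationary Bernoulli measure, see \cite{MT}.

In the other direction, Maes and Shlosman \cite{MS} proposed to obtain oscillations by driving a system around a circle of phases. Jahnel and K\"ulske \cite{JKu} realised this with finitely many local states in $d\geq3$, and Jahnel and K\"oppl \cite{JKo} did so in $d=1,2$. Both papers discretise a low-temperature XY model. They rely on symmetry breaking in that model, on the classification of its translation-invariant Gibbs measures, on Dobrushin's theory and the variational principle to control the discretisation, and on a relative-entropy argument to identify the stationary measures.

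We use a different system, for which none of these ingredients is needed.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there is an interacting particle system on $\Z^d$ with three local states and translation-invariant, time-homogeneous rates satisfying $\mathbf{(L1)}$, $\mathbf{(L2)}$ and $\mathbf{(ND)}$, whose semigroup $(S(t))_{t\geq0}$ has the following properties.
\begin{enumerate}[(a)]
    \item There is exactly one stationary measure, and it is translation invariant.
    \item There are pairwise distinct translation-invariant probability measures $\nu_t$, indexed by $t\in\R/2\pi\Z$, such that $\nu_tS(s)=\nu_{t+s}$ for all $t$ and all $s\geq0$. In particular, none of them is stationary.
\end{enumerate}
\end{theorem}

For $d=1,2$ this contains \cite[Theorem 1.1]{JKo}, where uniqueness is asserted only among translation-invariant measures. The proof takes from the literature only the general construction of particle systems. The two examples are of different types within the class \eqref{eq:generator}. The one in \cite{JKo} changes one spin at a time, at a rate depending on infinitely many spins. Ours also updates finite blocks of unbounded size, and each of its rates depends on finitely many spins.

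Several ideas are borrowed. The plan of rotating a state with broken symmetry comes from \cite{MS,JKu}. The use of majority-type decisions on a sparse sequence of scales goes back to the non-unique $g$-measures of Bramson and Kalikow \cite{BK}. For a single site, the rotation property in Proposition \ref{prop:rotation} is the mechanism behind Speakman's two three-state chains with a common skeleton \cite{Sp}. Our way of reading a phase imitates the covariant measurements of quantum estimation theory \cite{Ho}.

\subsection{Organisation of the manuscript}
Section \ref{sec:overview} explains the idea informally. Section \ref{sec:strategy} defines the system and states the steps of the argument, which are proved in Section \ref{sec:proofs}. Section \ref{sec:outlook} lists two remaining questions.

\section{Construction overview}\label{sec:overview}

Our spins are cube roots of unity. Such a spin $\sigma$ cannot be turned by an arbitrary angle, but functions of it can: they are spanned by $1,\sigma,\bar\sigma$, and we may send these to $1,e^{it}\sigma,e^{-it}\bar\sigma$. The generator of this formal rotation has a negative jump rate, which becomes positive once we add single-site noise. We therefore look for a noisy dynamics that commutes with the formal rotation and keeps a non-zero magnetisation forever.
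\medskip

To maintain the magnetisation, we occasionally estimate its direction from a few distant spins and refill a large block with independent spins biased in that direction. An update of level $k$ reads $2^k$ spins, so its squared angular error is of order $2^{-k}$. Only $O(k)$ such errors accumulate before level $k+1$ takes over. The total error is summable, and the magnetisation survives.
\medskip

The same updates give uniqueness. Seen from a fixed finite window, a very large block erases everything about the past except one angle. The waiting time for such a block is spread over many periods of the rotation, so in a stationary state this angle is nearly uniform.

\section{Strategy of proof}\label{sec:strategy}

\subsection{Setting and notation}\label{sec:setting}
Let $\mathbb{S}^1\subset\mathbb{C}$ be the unit circle with uniform distribution $\lambda$. Put $\zeta=e^{2\pi i/3}$, $\Omega_0=\{1,\zeta,\bar\zeta\}$, $\sigma(\eta)=\eta_0$ and $(\theta_x\eta)_y=\eta_{x+y}$. Functions are complex valued and $\norm{\cdot}$ is the supremum norm. We write $\delta_x(f)$ for the supremum of $\abs{f(\eta)-f(\xi)}$ over all $\eta,\xi$ that agree off $x$, and set
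\begin{align*}
    \tnorm{f}=\sum_{x\in\Z^d}\delta_x(f),\qquad D(\Omega)=\{f\in C(\Omega)\colon\tnorm{f}<\infty\}.
\end{align*}
The two conditions on translation-invariant rates are
\begin{align*}
    \mathbf{(L1)}\quad\sum_{\Delta\ni0}\sum_{\xi_\Delta}\norm{c_\Delta(\cdot,\xi_\Delta)}<\infty,
    \qquad\qquad
    \mathbf{(L2)}\quad\sum_{\Delta\ni0}\sum_{\xi_\Delta}\tnorm{c_\Delta(\cdot,\xi_\Delta)}<\infty.
\end{align*}
Under them, the following standard facts hold, see Theorem I.3.9, Theorem I.2.12 and Proposition I.1.8 of \cite{Li}, respectively.
\begin{enumerate}
    \item[\textbf{(F1)}] The closure of $(\sL,D(\Omega))$ generates a Markov semigroup $(S(t))_{t\geq0}$ on $C(\Omega)$, and $\tnorm{S(t)f}\leq e^{Mt}\tnorm{f}$ for some constant $M$.
    \item[\textbf{(F2)}] If Markov generators $\sL_n$ satisfy $\norm{\sL_nf-\sL f}\to0$ for all $f\in D(\Omega)$, then their semigroups satisfy $\norm{S_n(t)f-S(t)f}\to0$ for all $f\in C(\Omega)$ and $t\geq0$.
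    \item[\textbf{(F3)}] For any probability measure $\mu$, the weak limit points of $T^{-1}\int_0^T\mu S(t)\,dt$ as $T\to\infty$ are stationary.
\end{enumerate}
By \textbf{(L1)}, the series \eqref{eq:generator} converges absolutely in norm for $f\in D(\Omega)$, so \textbf{(F2)} applies to its truncations.

\subsection{Charges and phases}
The monomials $\eta^n=\prod_x\eta_x^{n_x}$, with $n\in\{-1,0,1\}^{\Z^d}$ of finite support, form a basis of the local functions. Call $\sum_xn_x$ the \textit{charge} of $\eta^n$, and let $V_j$ be the span of the monomials of charge $j\in\Z$.

For $z\in\mathbb{S}^1$, let $\rho_z$ be the product measure on $\Omega$ with marginals
\begin{align*}
    \rho_z(\eta_x=a)=\tfrac13\big(1+\re(\bar za)\big),\qquad a\in\Omega_0,
\end{align*}
and put $\rho=\rho_1$. Under $\rho_z$ the mean of $\eta_x^{\pm1}$ is $z^{\pm1}/2$. Hence
\begin{align}\label{eq:product}
    \rho_z(f)=z^j\rho(f),\qquad f\in V_j.
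\end{align}

Conversely, we can read a phase from a configuration $\eta$ on a non-empty set $R\Subset\Z^d$. Draw independent points $u_y\in\mathbb{S}^1$, $y\in R$, with $\lambda$-densities $u\mapsto1+\re(\bar u\eta_y)$, so that $\E_\eta u_y=\eta_y/2$. Their sum is almost surely non-zero, and we define
\begin{align*}
    Z=\frac{\sum_{y\in R}u_y}{\big\lvert\sum_{y\in R}u_y\big\rvert},\qquad h_j(\eta)=\E_\eta Z^j.
\end{align*}

\begin{lemma}\label{lem:phase}
For all $j\in\Z$ we have $h_j\in V_j$. For every $\eta$, the law of $Z$ has a $\lambda$-density bounded by $2\abs{R}+1$.
\end{lemma}

\subsection{The particle system and its rotation property}
The levels are indexed by the integers $k\geq20$; starting late only serves to make an error sum small. Put
\begin{align*}
    T_k=8^{k-22},\qquad p_k=k/T_k.
\end{align*}
Level $k$ uses a set $R_k$ of $2^k$ sites and a cube $B_k\supset R_k$ centred at the origin, both to be chosen in Lemma \ref{lem:scales}. Write $h_{k,j}$ for the function $h_j$ belonging to $R_k$.

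The \textit{update of level $k$ at $x$} reads a phase $Z$ on $x+R_k$, draws $\xi$ from $\rho_Z$, and replaces $\eta$ by $\xi$ on $x+B_k$. Let $P_{k,x}$ be its Markov operator. Let $\eta^{x,\pm}$ be $\eta$ with the spin at $x$ multiplied by $\zeta^{\pm1}$. For $f\in D(\Omega)$ define
\begin{align*}
    \sG_kf&=\frac1{\abs{B_k}}\sum_{x\in\Z^d}(P_{k,x}f-f),\\
    \sN f(\eta)&=\sum_{x\in\Z^d}\left[f(\eta^{x,+})+f(\eta^{x,-})-2f(\eta)\right],\\
    \sA f(\eta)&=\frac1{\sqrt3}\sum_{x\in\Z^d}\left[f(\eta^{x,+})-f(\eta^{x,-})\right].
\end{align*}
These are the block updates, the noise and the formal rotation. We set
\begin{align*}
    \sK_n=\sN+\sum_{20\leq k<n}p_k\sG_k\quad(20\leq n\leq\infty),\qquad\qquad\sL=\sK_\infty+\sA.
\end{align*}
The system in Theorem \ref{thm:main} is the one generated by $\sL$.

\begin{lemma}\label{lem:welldefined}
For any choice of the sets $R_k\subset B_k$, the generators $\sL$ and $\sK_n$ are of the form \eqref{eq:generator}, with translation-invariant rates satisfying $\mathbf{(L1)}$, $\mathbf{(L2)}$ and $\mathbf{(ND)}$.
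\end{lemma}

Denote their semigroups by $S(t)$ and $U_n(t)$. Because all updates conserve charge, the effect of $\sA$ is explicit.

\begin{proposition}[Rotation property]\label{prop:rotation}
For $f\in V_j$, $t\geq0$, $z\in\mathbb{S}^1$ and $20\leq n\leq\infty$,
\begin{align*}
    S(t)f=e^{ijt}U_\infty(t)f\qquad\text{and}\qquad\rho_z(U_n(t)f)=z^j\rho(U_n(t)f).
\end{align*}
\end{proposition}

\subsection{Choosing the scales large enough}
We want the spins in $R_k$ to be almost uncorrelated and the boundary of $B_k$ to be negligible. To express the latter, put
\begin{align*}
    \varepsilon_B(g)=\sum_{y\in\Z^d}\delta_y(g)\frac{\abs{B\mathbin{\triangle}(y+B)}}{\abs{B}}.
\end{align*}
Let $F_k$ be the set of functions $f$ with $\norm{f}\leq1$ that depend only on the spins in $R_k\cup[-k,k]^d$. It contains $\sigma$ and all $h_{k,j}$. Every monomial belongs to $F_k$ for large $k$.

\begin{lemma}\label{lem:scales}
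The sets $R_k\subset B_k$ can be chosen such that, for all $k\geq20$,
\begin{align}
    \abs{\Cov_{\rho U_k(s)}(\eta_x,\eta_y)}&\leq2^{-k}&&\text{for $s\leq T_k$ and distinct $x,y\in R_k$},\label{eq:C1}\\
    p_l\int_0^{T_{k+1}}\varepsilon_{B_l}(U_k(s)f)\,ds&\leq2^{-l}&&\text{for $l\geq k$ and $f\in F_k$}.\label{eq:C2}
\end{align}
\end{lemma}

We fix such a choice and write $H_{l,j}=\abs{B_l}^{-1}\sum_{x\in B_l}h_{l,j}\circ\theta_x\in V_j$. The next statement decomposes the evolution according to the time $s$ since the last update of level at least $k$.

\begin{proposition}[Renewal equation]\label{prop:renewal}
Let $20\leq k<n\leq\infty$ and $q=\sum_{k\leq l<n}p_l$. For $f\in V_j\cap F_k$ and $t\leq T_{k+1}$,
\begin{align*}
    \Big\lVert U_n(t)f-e^{-qt}U_k(t)f-\sum_{k\leq l<n}p_l\int_0^te^{-qs}\rho(U_k(s)f)\,U_n(t-s)H_{l,j}\,ds\Big\rVert\leq2^{1-k}.
\end{align*}
\end{proposition}

\subsection{The periodic orbit}
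Complex conjugation of all spins preserves $\rho$ and the dynamics $U_n$, and it conjugates $\sigma$ and $h_{k,j}$. The expectations of these functions under $\rho U_n(s)$ are therefore real. The renewal equation with $n=k+1$ lets us bound them by induction.

\begin{proposition}[Symmetry breaking]\label{prop:order}
For all $k\geq20$, $s\leq T_k$ and $j\in\Z$,
\begin{align}
    \rho(U_k(s)\sigma)&\geq1/4,\label{eq:magnetisation}\\
    \rho(U_k(s)h_{k,j})&\geq1-j^22^{8-k}.\label{eq:accuracy}
\end{align}
\end{proposition}

Part $(b)$ of Theorem \ref{thm:main} follows at once. By \eqref{eq:magnetisation} and \textbf{(F2)}, we have $\rho(U_\infty(s)\sigma)\geq1/4$ for all $s\geq0$. Compactness and \textbf{(F3)} then give a translation-invariant measure $\mu$ that is stationary for $U_\infty$ and has $\mu(\sigma)\geq1/4$. Put $\nu_t=\mu S(t)$. By the rotation property,
\begin{align*}
    \nu_t(f)=e^{ijt}\mu(f),\qquad f\in V_j.
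\end{align*}
Thus $\nu_{t+2\pi}=\nu_t$, and taking $f=\sigma$ shows that the measures $\nu_t$, $0\leq t<2\pi$, are distinct.

\subsection{Uniqueness of the stationary measure}
The renewal equation with $n=\infty$ gives the last step.

\begin{proposition}\label{prop:unique}
The semigroup $(S(t))_{t\geq0}$ has at most one stationary measure.
\end{proposition}

Since $\frac1{2\pi}\int_0^{2\pi}\nu_t\,dt$ is stationary and translation invariant, this yields Part $(a)$ of Theorem \ref{thm:main}.

\section{Proofs}\label{sec:proofs}

\subsection{Reading a phase}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
The density of $u_y$ is $1+\frac12\eta_yu_y^{-1}+\frac12\eta_y^{-1}u_y$. Multiplying out gives
\begin{align*}
    h_j(\eta)=\sum_{n\in\{-1,0,1\}^R}2^{-\sum_y\abs{n_y}}\,\eta^n\int Z(u)^ju^{-n}\,\lambda^{\otimes R}(du).
\end{align*}
Multiplying all $u_y$ by the same $z\in\mathbb{S}^1$ preserves $\lambda^{\otimes R}$ and multiplies the integrand by $z^{j-\sum_yn_y}$. So the integral vanishes unless $\eta^n$ has charge $j$. This shows that $h_j\in V_j$, and that $h_j=0$ for $\abs{j}>\abs{R}$. The numbers $h_j(\eta)$ are the Fourier coefficients of the law of $Z$, which therefore has the density $\sum_{\abs{j}\leq\abs{R}}h_j(\eta)z^{-j}\leq2\abs{R}+1$.
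\end{proof}

\subsection{Well-definedness and the rotation property}

\begin{proof}[Proof of Lemma \ref{lem:welldefined}]
Under $\sN$ and $\sN+\sA$ each spin jumps to its two other values at the positive rates $1$ and $1\pm1/\sqrt3$, respectively. This gives \textbf{(ND)} and a finite contribution to \textbf{(L1)} and \textbf{(L2)}.

Let $\kappa_k(\eta,\cdot)$ be the density of the phase read on $R_k$. The rates of $p_k\sG_k$ are
\begin{align*}
    c_\Delta(\eta,\xi_\Delta)=\frac{p_k}{\abs{B_k}}\int\kappa_k(\theta_x\eta,z)\rho_z(\xi_\Delta)\,\lambda(dz),\qquad\Delta=x+B_k.
\end{align*}
By Lemma \ref{lem:phase}, $\sum_{\xi_\Delta}\norm{c_\Delta(\cdot,\xi_\Delta)}\leq(2^{k+1}+1)p_k/\abs{B_k}$. Each rate is non-negative and depends on at most $2^k$ spins, so $\tnorm{c_\Delta(\cdot,\xi_\Delta)}\leq2^k\norm{c_\Delta(\cdot,\xi_\Delta)}$. Exactly $\abs{B_k}$ translates of $B_k$ contain the origin. Hence level $k$ contributes at most $2^k(2^{k+1}+1)p_k=O(k2^{-k})$ to either sum.
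\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rotation}]
Let $f$ be a monomial of charge $j$. It is an eigenfunction of $\sN$, and $\sA f=ijf$ because $\zeta-\bar\zeta=i\sqrt3$. Write $f=f'f''$, where $f'$ collects the factors in $x+B_k$ and has charge $j'$. By \eqref{eq:product},
\begin{align*}
    P_{k,x}f=\rho(f')\,(h_{k,j'}\circ\theta_x)\,f''.
\end{align*}
Since $R_k\subset B_k$, the last two factors depend on disjoint sets of spins. Their charges therefore add, and $P_{k,x}f\in V_j$ by Lemma \ref{lem:phase}.

Now take a finite set $\Lambda$ containing the support of $f$. Keep only the updates of sites and blocks contained in $\Lambda$, and mark this truncation by a superscript. The finite-dimensional space of functions in $V_j$ that depend only on $\eta_\Lambda$ is invariant under $\sK_n^\Lambda$, and on it $\sL^\Lambda=\sK_\infty^\Lambda+ij$. Exponentiating, we get $U_n^\Lambda(t)f\in V_j$ and $S^\Lambda(t)f=e^{ijt}U_\infty^\Lambda(t)f$. In view of \eqref{eq:product}, both claims hold for the truncated semigroups. By \textbf{(F2)} they persist as $\Lambda\uparrow\Z^d$.
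\end{proof}

\subsection{The choice of scales and the renewal equation}

\begin{proof}[Proof of Lemma \ref{lem:scales}]
Suppose that the levels below $l$ have been chosen. This determines $U_k$ for all $k\leq l$.

We first choose $R_l$. The generator $\sK_l$ has finitely many types of local updates, and we run them with independent Poisson clocks. Trace the updates backwards in time from a point $(x,s)$ with $s\leq T_l$. The expected number of chains of $m$ successively overlapping updates starting there is at most $(CT_l)^m/m!$, with $C$ depending only on the levels below $l$. If there is no such chain, the spin at $(x,s)$ is determined by the updates and initial spins within distance $Cm$ of $x$. Under the product measure $\rho$ these data are independent for sites more than $2Cm$ apart. Thus $\Cov_{\rho U_l(s)}(\eta_x,\eta_y)\to0$ as $\abs{x-y}\to\infty$, uniformly in $s\leq T_l$. Any $2^l$ sufficiently separated sites then satisfy \eqref{eq:C1} at level $l$.

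Next we choose $B_l$. As the cube $B$ grows, $\abs{B\mathbin{\triangle}(y+B)}/\abs{B}\leq2$ tends to zero for every $y$. By \textbf{(F1)} and dominated convergence,
\begin{align*}
    \int_0^{T_{k+1}}\varepsilon_B(U_k(s)f)\,ds\to0
\end{align*}
for every $k\leq l$ and every local $f$. The integral is a seminorm in $f$, and $F_k$ is a bounded subset of a finite-dimensional space, so the convergence is uniform on $F_k$. Hence a large enough cube $B_l\supset R_l$ satisfies \eqref{eq:C2} for the finitely many $k\leq l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:renewal}]
Define $Q_{l,x}$ like $P_{l,x}$, except that $\eta$ is replaced by $\xi$ on the whole lattice. Put $Q_l=\abs{B_l}^{-1}\sum_{x\in B_l}Q_{l,x}$. For $g\in D(\Omega)$,
\begin{align*}
    \sG_lg+g-Q_lg=\frac1{\abs{B_l}}\Big(\sum_{x\in B_l}(P_{l,x}g-Q_{l,x}g)+\sum_{x\notin B_l}(P_{l,x}g-g)\Big).
\end{align*}
A term of the first sum is bounded by $\sum_{y\notin x+B_l}\delta_y(g)$, and a term of the second by $\sum_{y\in x+B_l}\delta_y(g)$. As $B_l=-B_l$, the oscillation $\delta_y(g)$ is counted once for each $x\in B_l\mathbin{\triangle}(y+B_l)$. Therefore
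\begin{align}\label{eq:reset}
    \norm{\sG_lg+g-Q_lg}\leq\varepsilon_{B_l}(g).
\end{align}

Let $g_s=U_k(s)f$. By \textbf{(F1)}, $\tnorm{g_s}$ is bounded on $[0,t]$. So $s\mapsto e^{-qs}U_n(t-s)g_s$ has a bounded derivative, and integrating it gives Duhamel's formula
\begin{align*}
    U_n(t)f=e^{-qt}g_t+\sum_{k\leq l<n}p_l\int_0^te^{-qs}U_n(t-s)(\sG_lg_s+g_s)\,ds.
\end{align*}
By \eqref{eq:reset} and \eqref{eq:C2}, replacing $\sG_lg_s+g_s$ with $Q_lg_s$ costs at most $\sum_{l\geq k}2^{-l}=2^{1-k}$. Finally, $\rho_z(g_s)=z^j\rho(g_s)$ by Proposition \ref{prop:rotation}, so that $Q_lg_s=\rho(g_s)H_{l,j}$.
\end{proof}

\subsection{Symmetry breaking}

\begin{proof}[Proof of Proposition \ref{prop:order}]
\textit{Step 1: \eqref{eq:magnetisation} implies \eqref{eq:accuracy}.} Draw $\eta$ from $\rho U_k(s)$ and read its phase on $R_k$. The average $W=2^{-k}\sum_{y\in R_k}u_y$ has mean $b=\rho(U_k(s)\sigma)/2\geq1/8$. For $x\neq y$ we have $\Cov(u_x,u_y)=\Cov(\eta_x,\eta_y)/4$, so \eqref{eq:C1} gives $\E\abs{W-b}^2\leq2^{1-k}$. Since $Z=W/\abs{W}$,
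\begin{align*}
    b\abs{Z-1}\leq\big\lvert b-\abs{W}\big\rvert+\abs{W-b}\leq2\abs{W-b}.
\end{align*}
Consequently,
\begin{align*}
    1-\re\E Z^j=\tfrac12\E\abs{Z^j-1}^2\leq\tfrac12j^2\,\E\abs{Z-1}^2\leq128j^2\,\E\abs{W-b}^2\leq j^22^{8-k}.
\end{align*}

\textit{Step 2: from level $k$ to level $k+1$.} Put $\alpha_k=\min_{s\leq T_k}\rho(U_k(s)\sigma)$ and assume that $\alpha_k\geq1/4$. For $t\leq T_{k+1}$ define
\begin{align*}
    v(t)=1-\rho(U_{k+1}(t)h_{k,1})\geq0,\qquad w(t)=\int_0^tp_ke^{-p_ks}v(t-s)\,ds.
\end{align*}
Let $f\in\{\sigma,h_{k,1}\}$ and $a(s)=\rho(U_k(s)f)\in[-1,1]$. Integrate the renewal equation with $n=k+1$ against $\rho$. By translation invariance we may replace $H_{k,1}$ with $h_{k,1}$, and we find
\begin{align*}
    \rho(U_{k+1}(t)f)\geq e^{-p_kt}a(t)+\int_0^tp_ke^{-p_ks}a(s)\,ds-w(t)-2^{1-k}.
\end{align*}
The first two terms on the right add up to $\E a(\tau\wedge t)$, where $\tau$ is exponential with rate $p_k$. The event $\tau>T_k$ has probability $e^{-k}\leq2^{-k}$. Hence
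\begin{align}\label{eq:step}
    \rho(U_{k+1}(t)f)\geq\min_{s\leq T_k}a(s)-w(t)-4\cdot2^{-k}.
\end{align}
For $f=h_{k,1}$, this and Step 1 give $v-w\leq260\cdot2^{-k}$. But $w'=p_k(v-w)$, $w(0)=0$ and $p_kT_{k+1}=8k$, so $w\leq2080\,k2^{-k}$ on $[0,T_{k+1}]$. Now \eqref{eq:step} with $f=\sigma$ yields
\begin{align*}
    \alpha_{k+1}\geq\alpha_k-k2^{12-k}.
\end{align*}

\textit{Step 3: summing the errors.} We have $\sK_{20}\sigma=\sN\sigma=-3\sigma$ and $T_{20}=1/64$, so $\alpha_{20}=\frac12e^{-3/64}\geq\frac{61}{128}$. Since $\sum_{k\geq20}k2^{12-k}=\frac{21}{128}$, induction gives $\alpha_k\geq\frac{40}{128}>\frac14$ for all $k$.
\end{proof}

\subsection{Uniqueness of the stationary measure}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Fix $j\in\Z$ and let $\nu$ be stationary for $(S(t))_{t\geq0}$. By the rotation property, $\nu(U_\infty(t)g)=e^{-ijt}\nu(g)$ for all $g\in V_j$. Put $q_k=\sum_{l\geq k}p_l$, and note that $q_k\to0$ and $e^{-q_kT_k}\leq2^{-k}$. Integrate the renewal equation with $n=\infty$ and $t=T_k$ against $\nu$, and multiply by $e^{ijT_k}$. This gives
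\begin{align}\label{eq:factorisation}
    \abs{\nu(f)-\gamma_k(\nu)I_k(f)}\leq3\cdot2^{-k},\qquad f\in V_j\cap F_k,
\end{align}
where
\begin{align*}
    \gamma_k(\nu)=\sum_{l\geq k}\frac{p_l}{q_k}\nu(H_{l,j}),\qquad I_k(f)=\int_0^{T_k}q_ke^{(ij-q_k)s}\rho(U_k(s)f)\,ds.
\end{align*}
Both factors have modulus at most one, and $I_k(f)$ does not involve $\nu$.

If $j=0$, then $H_{l,0}=1$ and $\gamma_k(\nu)=1$. So $\nu(f)=\lim_kI_k(f)$ for every monomial $f$ of charge zero.

If $j\neq0$, we first apply \eqref{eq:factorisation} to $f=h_{k,j}$. Using \eqref{eq:accuracy}, we obtain
\begin{align*}
    \abs{\nu(h_{k,j})}\leq\Big\lvert\int_0^{T_k}q_ke^{(ij-q_k)s}\,ds\Big\rvert+j^22^{8-k}+3\cdot2^{-k}\leq2q_k+j^22^{9-k}.
\end{align*}
Every translate of $\nu$ is stationary and obeys the same estimate, so the right-hand side also bounds $\abs{\nu(H_{k,j})}$. It follows that $\gamma_k(\nu)\to0$. By \eqref{eq:factorisation} again, $\nu(f)=0$ for every monomial $f$ of charge $j$.

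All stationary measures thus agree on the monomials, whose span is dense in $C(\Omega)$.
\end{proof}

\section{Outlook and open problems}\label{sec:outlook}

\subsection{Updates of bounded size}
The renewal equation relies on arbitrarily large blocks. We do not know an equally direct argument for a system whose updates have bounded size, such as the single-site systems of \cite{JKu,JKo}.

\subsection{Decay of the interaction}
We have made no attempt to keep the cubes $B_k$ small. By \cite{Mo,RV}, a periodic orbit in $d=1$ requires unbounded range. It would be interesting to know how fast the rates can decay with the diameter of the block in a construction of this kind.

\end{document}
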